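\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Sharp condition for global stability of an SIR model with vaccination rate modeled by the Preisach operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider an SIR model in which the vaccination rate depends on the history of the prevalence through the Preisach hysteresis operator. Kopfov\'a, N\'ab\v elkov\'a, Rachinskii and Rouf proved that all trajectories converge to endemic equilibria if the hysteresis loops are convex and their relative width $L$ is small enough. We remove the convexity assumption and find the optimal bound on $L$ for all parameter values with $R_0>1$. There is a number $L_*$, defined in terms of the SIR model with constant vaccination rate, such that $L\le L_*$ ensures the global convergence, while every larger bound admits a periodic orbit. In a range that includes typical epidemiological parameters, $L_*$ equals the additional vaccination rate needed for eradication divided by the peak prevalence of the outbreak without response. We show that this formula is always correct within a factor of five, but is not always exact.
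\end{abstract}

\section{Introduction}

In the SIR model with a constant vaccination rate and basic reproduction number $R_0>1$, every epidemic settles at the unique endemic equilibrium (Korobeinikov and Wake 2002). This can change when the vaccination effort responds to the prevalence with memory. A campaign that is launched at one threshold and called off at a lower one can sustain periodic outbreaks (Chladn\'a et al.\ 2020). A population whose members have different thresholds is described by a weighted superposition of such switches, known as the Preisach operator (Krasnosel'skii and Pokrovskii 1989). Epidemic models of this type were simulated by Pimenov et al.\ (2012).

Kopfov\'a et al.\ (2021) studied the global dynamics of the SIR model with a Preisach vaccination rate. They showed that for $R_0>1$ each trajectory approaches an endemic equilibrium or a periodic orbit. Their main theorem excludes periodic orbits under two assumptions: all hysteresis loops are convex, and the largest ratio $L$ of the width of a loop to its length is sufficiently small. The bound on $L$ given by their proof depends on further characteristics of the operator and is exponentially small in the reciprocal of the endemic prevalence. A related model, with hysteresis in the transmission rate, was considered by Rachinskii and Rouf (2021). Guan et al.\ (2022) proved its global stability, again under a smallness condition. We are not aware of a sharp condition for either model.

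In this paper, we determine the exact threshold $L_*$ for the model with vaccination, with no assumption on the shape of the loops (Theorem~\ref{t1}). We then evaluate it (Theorem~\ref{t2}). If the outbreak without response rises well above the endemic level, or if the endemic equilibrium is a node, then
\[
L_*=\frac{(\mu+v_{nat})(R_0-1)}{I_{\max}},
\]
where $\mu$ is the mortality rate, $v_{nat}$ is the baseline vaccination rate and $I_{\max}$ is the peak of that outbreak. For the parameters used in the simulations of Kopfov\'a et al., this raises the admissible value of $L$ from less than $10^{-460}$ to the optimal value $0.0130$.

The proof starts from the balance of the classical Lyapunov function along a periodic orbit, as in Kopfov\'a et al.\ (2021). The new step is to compare each half of the orbit with an arc that has the same endpoints and a constant vaccination rate. This identifies a single switch as the most destabilizing response. The search for a most destabilizing law is familiar from the theory of absolute stability of planar systems; see Holcman and Margaliot (2003).

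Section 2 describes the model, and Section 3 introduces the arcs that define $L_*$. The results are stated and discussed in Section 4 and proved in Sections 5 and 6.

\section{Model}

The densities $I$ and $S$ of the infected and susceptible populations satisfy
\begin{equation}\label{sir}
\dot I=\beta IS-\delta I,\qquad \dot S=-\beta IS-v(t)S-\mu S+\mu,
\end{equation}
where $\beta>0$ and $\delta>\mu>0$. For $v\ge0$, the domain $\mathfrak D=\{I>0,\ S>0,\ I+S\le1\}$ is positively invariant. All trajectories of \eqref{sir} are taken from this domain.

Let $\Pi=\{\alpha=(\alpha_1,\alpha_2):0\le\alpha_1<\alpha_2\le1\}$. The non-ideal relay with thresholds $\alpha\in\Pi$ has the state $\nu_\alpha(t)=1$ (on) when $I(t)\ge\alpha_2$ and the state $\nu_\alpha(t)=0$ (off) when $I(t)\le\alpha_1$. It keeps its state while $\alpha_1<I(t)<\alpha_2$. The vaccination rate is
\begin{equation}\label{pre}
v(t)=v_{nat}+\iint_\Pi q(\alpha)\,\nu_\alpha(t)\dd\alpha,
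\end{equation}
where $v_{nat}\ge0$ and the density $q\ge0$ is bounded and measurable. For every point of $\mathfrak D$ and every measurable initial state of the relays compatible with $I(0)$, system \eqref{sir}, \eqref{pre} has a unique solution for $t\ge0$ (Kopfov\'a et al.\ 2021, Section 3.1). Convergence of trajectories $(I,S,\nu)$ is understood in $\mathbb R^2\times L_1(\Pi)$. An equilibrium is endemic if $I>0$. Periodic solutions are understood to be nonconstant.

We use the notation
\[
S^*=\frac\delta\beta,\qquad m=\frac{\beta\mu}{\delta},\qquad n=\mu+v_{nat},\qquad R_0=\frac mn,\qquad b=m-n,\qquad I^*=\frac b\beta,
\]
and assume throughout that $R_0>1$. Thus $b=n(R_0-1)>0$ is the additional vaccination rate that lowers the reproduction number to one. The point $(I^*,S^*)\in\mathfrak D$ is the endemic equilibrium of \eqref{sir} with $v\equiv v_{nat}$.

\section{Preliminaries}

\subsection{Hysteresis loops}

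On each interval of monotonicity of $I$, the rate \eqref{pre} is a nondecreasing Lipschitz function of $I$, called a branch. A periodic input is \emph{simple} if during one period it increases from $I_1$ to $I_2$ and then decreases back. After one period of such an input, almost all relays outside the triangle $T=\{I_1<\alpha_1<\alpha_2<I_2\}$ are frozen. The ascending and descending branches are then
\begin{equation}\label{loop}
\bar v(I)=v_0+\iint_{T\cap\{\alpha_2\le I\}}q\dd\alpha,\qquad
\hat v(I)=v_0+\iint_{T\cap\{\alpha_1< I\}}q\dd\alpha
\end{equation}
with a constant $v_0\ge v_{nat}$. The width of the loop and the maximal relative width are
\begin{equation}\label{L}
W(I;I_1,I_2)=\hat v(I)-\bar v(I)=\int_{I_1}^{I}\!\int_I^{I_2}q\dd\alpha_2\dd\alpha_1,\qquad
L=L(q)=\sup\frac{W(I;I_1,I_2)}{I_2-I_1},
\end{equation}
where the supremum is over $0\le I_1<I<I_2\le1$. This is the quantity $L$ of Kopfov\'a et al.\ (2021).

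\subsection{Ascending and descending arcs}

Put $u=\beta I$, $x=\ln u$, $y=S/S^*-1$ and $c=m-\mu-v$. Then $v\ge v_{nat}$ means $c\le b$, and \eqref{sir} becomes
\begin{equation}\label{uy}
\dot u=\delta uy,\qquad \dot y=(c-u)(1+y)-my.
\end{equation}
Indices carry over from one variable to another, so that $u_1=\beta I_1$, $x_1=\ln u_1$, and so on. Let $h=y-\ln(1+y)$, and define increasing functions $\phi,\psi$ of $h\ge0$ by
\begin{equation}\label{phipsi}
h=\int_0^{\phi(h)}\frac{t\dd t}{(1-t)^2}=\int_0^{\psi(h)}\frac{t\dd t}{(1+t)^2}.
\end{equation}
Then $y/(1+y)$ equals $\phi(h)$ for $y\ge0$ and $-\psi(h)$ for $y\le0$. By \eqref{phipsi}, $\phi$ is concave and $h/\phi(h)^2$ increases. Hence, also comparing the two integrands,
\begin{equation}\label{sqrt}
\psi(h)\ge\phi(h),\qquad \phi(th)\ge\sqrt t\,\phi(h)\quad(0\le t\le1).
\end{equation}
With the prime denoting $\mathrm d/\mathrm dx$, the ascending ($y>0$) and descending ($y<0$) arcs of a trajectory satisfy, respectively,
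\begin{align}
\delta h'&=c-u-m\phi(h),\label{up}\\
\delta h'&=c-u+m\psi(h).\label{down}
\end{align}

We extend $\phi$ and $\psi$ by zero to $h<0$. The right-hand side of \eqref{up} is continuous and nonincreasing in $h$. Therefore, to the right of the initial point, solutions are unique, depend continuously on the data and obey the comparison principle. For constant $c$, they increase strictly with $c$. The same is true for \eqref{down} to the left of the initial point, except that solutions decrease with $c$.

\begin{lemma}\label{arcs}
For any $0<u_1<u_2$ there are unique constants $\bar c\in(u_1,u_2]$ and $\hat c\in[u_1,u_2)$ such that equation \eqref{up} with $c=\bar c$ and equation \eqref{down} with $c=\hat c$ have solutions $\bar h$ and $\hat h$, respectively, which vanish at $x_1,x_2$ and are positive on $(x_1,x_2)$. Moreover,
\begin{equation}\label{bal}
(\bar c-\hat c)(x_2-x_1)=m\int_{x_1}^{x_2}\bigl(\phi(\bar h)+\psi(\hat h)\bigr)\dd x>0.
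\end{equation}
\end{lemma}

\begin{proof}
For the solution of \eqref{up} with $h(x_1)=0$, the value $h(x_2)$ is negative if $c=u_1$ and nonnegative if $c=u_2$. This gives a unique $\bar c$. Since $\bar c>u_1$, the solution $\bar h$ is initially positive. At a first interior zero we would have $u\ge\bar c$, so $\bar h$ would decrease strictly afterwards, contrary to $\bar h(x_2)=0$. The argument for \eqref{down} is the same, starting from $x_2$. Integrating the difference of the two equations gives \eqref{bal}.
\end{proof}

In other words, the constant vaccination rate $m-\mu-\bar c$ drives the epidemic from $(I_1,S^*)$ up to $(I_2,S^*)$, and the larger rate $m-\mu-\hat c$ drives it back, possibly in infinite time. We call the pair $(u_1,u_2)$ \emph{admissible} if $\bar c\le b$, that is, if the first rate is at least $v_{nat}$.

\subsection{Comparison lemmas}

\begin{lemma}\label{comp}
Let $\Delta$ be a $C^1$ function on a compact interval, nonnegative at both ends. Suppose that $\Delta'=\rho F+B$, where $\rho>0$, $F$ is nonincreasing, $B=0$ wherever $\Delta=0$, and $B$ has one strict sign on the set $\{\Delta<0\}$. Then $\Delta\ge0$.
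\end{lemma}

\begin{proof}
Let $(s_1,s_2)$ be a maximal interval on which $\Delta<0$. Then $\Delta'(s_1)\le0\le\Delta'(s_2)$, hence $F(s_1)\le0\le F(s_2)$, and $F$ vanishes on this interval. So $\Delta'=B$ has one strict sign there, which contradicts $\Delta(s_1)=\Delta(s_2)=0$.
\end{proof}

\begin{lemma}\label{chord}
Let $c<m$ be constant, and let a solution $h$ of \eqref{up} be positive on $[x_0,x_2)$ with $h(x_2)=0$. If $0<P\le\phi(h(x_0))$ and $mP\le c-u_0$, then
\[
\phi(h)\ge P\,\frac{u_2-u}{u_2-u_0}\qquad\text{on }[x_0,x_2].
\]
\end{lemma}

\begin{proof}
Put $k=P/(u_2-u_0)$ and $\ell=k(u_2-u)$. Since $h'(x_2)\le0$, we have $u_2\ge c$, and therefore $mku_2\le c$. The function $\Delta=h-\phi^{-1}(\ell)$ satisfies
\[
\delta\Delta'=u\left[\frac{c-mku_2}{u}-1+mk+\frac{\delta k\ell}{(1-\ell)^2}\right]-m\bigl(\phi(h)-\ell\bigr).
\]
The bracket is nonincreasing, so Lemma~\ref{comp} applies.
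\end{proof}

\subsection{The outbreak without response}

Let $v\equiv v_{nat}$, that is, $c=b$. The endemic equilibrium $(b,0)$ of \eqref{uy} has the characteristic polynomial $\lambda^2+m\lambda+\delta b$. The infection-free equilibrium $(0,R_0-1)$ is a saddle, whose unstable eigenvector has negative slope. Its unstable separatrix gives a solution $h_U$ of \eqref{up}, which starts at $x=-\infty$ from the value
\[
H_0=R_0-1-\ln R_0,\qquad m\phi(H_0)=b,
\]
and first vanishes at some $u=U\ge b$. We define
\[
I_{\max}=\frac U\beta,\qquad \Lambda=\frac Ub=\frac{I_{\max}}{I^*},\qquad E=\frac{\delta H_0}{b}=\frac{\delta\,(R_0-1-\ln R_0)}{(\mu+v_{nat})(R_0-1)}.
\]
Thus $I_{\max}$ is the peak of the outbreak that starts from an infinitesimal infected population. For $u_1<b$, let $\Phi(u_1)\in[b,U]$ be the value of $u$ at which the solution of \eqref{up} with $c=b$, $h(x_1)=0$ returns to zero.

\begin{lemma}\label{sep}
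The function $h_U$ decreases, and
\begin{equation}\label{sepb}
\delta H_0\le\delta h_U+u\le U,\qquad \max\{1,E\}\le\Lambda\le E+1.
\end{equation}
Moreover, $U-\Phi(u_1)=O(u_1^\kappa)$ as $u_1\to0$, where $\kappa=n^2/(\delta b)$.
\end{lemma}

\begin{proof}
For constant $c$, a positive solution of \eqref{up} has $\delta h''=-u<0$ at every critical point. Since $h_U$ decreases initially, it decreases throughout. Hence $b-u\le m\phi(h_U)\le b$. Applying Lemma~\ref{chord} with $P=(b-u_0)/m$ and letting $u_0\to0$, we obtain $m\phi(h_U)\ge b(1-u/U)$. Therefore
\[
0\le(\delta h_U+u)'=b-m\phi(h_U)\le bu/U,
\]
and integration gives \eqref{sepb}.

The last assertion is trivial if $U=b$, so let $U>b$. Let $h$ be the arc from $u_1$ to $u_2=\Phi(u_1)$. Since $0\le h\le h_U\le H_0$, $\phi$ is concave and $m\phi'(H_0)=n^2/b$, we have $(h_U-h)'\le-\kappa(h_U-h)$. Thus $h_U(x_2)\le H_0(u_1/b)^\kappa$. On the other hand,
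\[
\delta h_U(x_2)\ge\int_{u_2}^U\frac{u-b}{u}\dd u\ge\frac{(U-u_2)(U-b)}{2U}.\qedhere
\]
\end{proof}

\section{Main Results}

\subsection{Poincar\'e--Bendixson type alternative}

The following statement is a form of Theorem 1 of Kopfov\'a et al.\ (2021), and the nesting argument in its proof is theirs. We include the proof because we do not make their standing assumption $L<\beta$.

\begin{proposition}\label{alt}
If the component $I(t)$ of a trajectory of \eqref{sir}, \eqref{pre} has a limit, then the trajectory converges to an endemic equilibrium. Otherwise, the system has a simple periodic solution whose $I$-component oscillates between $I_1=\liminf I(t)>0$ and $I_2=\limsup I(t)$.
\end{proposition}

\begin{proof}
Since $v$ is bounded, $S$ is bounded away from zero and $h$ is bounded. A relay can be on only if $\alpha_1<I$, and it can switch only at its thresholds. Hence
\begin{equation}\label{lip}
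0\le v-v_{nat}\le\|q\|_\infty I,\qquad |\dot v|\le2\|q\|_\infty|\dot I|\quad\text{a.e.}
\end{equation}

Suppose that $I(t)\to I_\infty$. Then each relay switches finitely many times, so $\nu$ converges in $L_1$. Consequently $v$ converges, and so does $S$. If $I_\infty=0$, then $v\to v_{nat}$ and $S\to R_0S^*>S^*$, so $I$ eventually increases, which is absurd. Thus $I_\infty>0$, which forces $S\to S^*$, and the limit is an endemic equilibrium.

Now suppose that $I(t)$ has no limit. For $g=u-c$, relations \eqref{uy} and \eqref{lip} give $|\dot g|+|\dot y|\le C(|g|+|y|)$. If $g$ and $y$ vanished simultaneously, they would remain zero. So all zeros of $y$ are simple, and they form a sequence $t_k\to\infty$ of alternating minima and maxima of $I$. Let $J_k$ be the range of $I$ on $[t_k,t_{k+1}]$. Of any two consecutive intervals $J_k$, one contains the other.

We claim that $J_{k+1}\subset J_k$ implies $J_{k+2}\subset J_{k+1}$. Let $t_k$ be a minimum; the other case is symmetric. A relay that is on at $t_k$ has $\alpha_1<I(t_k)\le I(t_{k+2})$, so it stays on until $t_{k+3}$. Therefore, at equal values of $I$, the rate $v$ on the ascent starting at $t_{k+2}$ is at least the rate on the ascent starting at $t_k$. By comparison in \eqref{up}, the later arc lies below the earlier one, and $I(t_{k+3})\le I(t_{k+1})$, as claimed.

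Hence the sequence $J_k$ is eventually monotone, and its endpoints converge to $I_1<I_2$. By \eqref{down} and \eqref{lip}, we have $\delta h'\ge b/2$ on the descending arcs wherever $(\beta+\|q\|_\infty)I\le b/2$. Since $h$ is bounded, $I_1>0$.

A relay with $\alpha_1<I_1$ or $\alpha_2>I_2$ switches finitely many times. A relay from $T$ is eventually off at all minima and on at all maxima. So the branches converge pointwise on $(I_1,I_2)$ to branches of the form \eqref{loop}. The arcs are uniformly Lipschitz functions of $x$. Along a subsequence, they converge to nonnegative solutions $h_\uparrow$ of \eqref{up} and $h_\downarrow$ of \eqref{down}, which correspond to the limit branches and vanish at $x_1,x_2$.

On each branch $g$ increases strictly. If $g\ge0$ at $x_1$, or if $h_\uparrow$ has an interior zero, then $h_\uparrow$ decreases strictly from that point on and becomes negative, which is impossible. Likewise, $g>0$ at $x_2$, and $h_\downarrow$ has no interior zeros. The two branches agree at the ends, so both arcs are traversed in finite time. They form a simple periodic solution, with the relays outside $T$ frozen in their limit states.
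\end{proof}

\subsection{Sharp condition for global stability of the set of endemic equilibrium states}

With the constants of Lemma~\ref{arcs}, define
\begin{equation}\label{Lstar}
L_*=\beta\,\inf\left\{\frac{\bar c-\hat c}{u_2-u_1}:\ (u_1,u_2)\text{ is admissible}\right\}.
\end{equation}
This number depends only on $\beta,\delta,\mu,v_{nat}$.

\begin{theorem}\label{t1}
Let $R_0>1$.
\begin{itemize}
\item[\rm(i)] If $L\le L_*$, then every trajectory of system \eqref{sir}, \eqref{pre} converges to an endemic equilibrium. In particular, there are no periodic solutions.
\item[\rm(ii)] For every $L'>L_*$ there is a strictly positive bounded density $q$ with $L(q)<L'$ for which the system has a periodic solution.
\end{itemize}
\end{theorem}

\begin{theorem}\label{t2}
Let $R_0>1$.
\begin{itemize}
\item[\rm(i)] For all values of the parameters,
\[
\frac{b}{5I_{\max}}\le L_*\le\frac{b}{I_{\max}}.
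\]
\item[\rm(ii)] If $E\ge12$, or if $4\delta b\le m^2$, then $L_*=b/I_{\max}$.
\item[\rm(iii)] If $m^2<4\delta b<4n^2$, then $L_*<b/I_{\max}$.
\end{itemize}
\end{theorem}

\subsection{Discussion}

Since $b/I_{\max}=\beta/\Lambda$, Theorem~\ref{t2} and \eqref{sepb} give the explicit bounds
\[
\frac{\beta}{E+1}\le L_*\le\frac\beta E\qquad\text{for }E\ge12.
\]
The quantity $E$ is large whenever the infectious period is much shorter than the time $1/(\mu+v_{nat})$ and $R_0$ is not close to one. In case (ii), the extremal response is the limit of a single relay. It switches on just before the peak of the outbreak, raises the vaccination rate to the eradication level, and switches off when the infection has almost disappeared.

Kopfov\'a et al.\ (2021) use $\mu=0.0006$, $\delta=0.6$, $\beta=10.8$ and $v_{nat}=0$ in their simulations. Here $E\approx829.98$, hence
\[
0.01299<L_*<0.01302.
\]
The sufficient condition resulting from their proof (Section 5 of the arXiv version) requires convex loops and, in any case, $L<b\exp(-\beta/b)$. For these parameters, the latter number is below $10^{-460}$.

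The condition $4\delta b\le m^2$ in (ii) says that $(I^*,S^*)$ is a node of the system without response. The condition in (iii) can be written as
\[
\frac{R_0^2}{4(R_0-1)}<\frac{\delta}{\mu+v_{nat}}<\frac1{R_0-1}.
\]
This interval is nonempty exactly when $R_0<2$. So for every $R_0\in(1,2)$ there are parameters for which $L_*\neq b/I_{\max}$.

\section{Proof of Theorem \ref{t1}}

\subsection{Lower bound on $L$ in the presence of a periodic orbit}

By Proposition~\ref{alt}, part (i) follows if we show that the existence of a simple periodic solution implies $L>L_*$. Let such a solution have the range $[I_1,I_2]$, the branches \eqref{loop}, and the arcs $h_\uparrow,h_\downarrow$. Let $\bar c,\hat c,\bar h,\hat h$ correspond to $(u_1,u_2)$ by Lemma~\ref{arcs}. Then
\begin{align*}
\delta(h_\uparrow-\bar h)'&=\bigl[m-\mu-\bar v(I)-\bar c\,\bigr]-m\bigl(\phi(h_\uparrow)-\phi(\bar h)\bigr),\\
\delta(h_\downarrow-\hat h)'&=\bigl[m-\mu-\hat v(I)-\hat c\,\bigr]+m\bigl(\psi(h_\downarrow)-\psi(\hat h)\bigr).
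\end{align*}
Both brackets are nonincreasing, and both differences vanish at $x_1$ and $x_2$. Lemma~\ref{comp} gives
\[
h_\uparrow\ge\bar h,\qquad h_\downarrow\ge\hat h.
\]
In particular, $(h_\uparrow-\bar h)'(x_1)\ge0$, that is, $\bar c\le m-\mu-\bar v(I_1)\le b$. So the pair $(u_1,u_2)$ is admissible.

Integrating the difference of equations \eqref{up} and \eqref{down} along the periodic orbit and using \eqref{bal}, we obtain
\[
\int_{x_1}^{x_2}W(I;I_1,I_2)\dd x=m\int_{x_1}^{x_2}\bigl(\phi(h_\uparrow)+\psi(h_\downarrow)\bigr)\dd x\ge(\bar c-\hat c)(x_2-x_1)>0.
\]
Thus $L>0$. The width $W$ is continuous, does not exceed $L(I_2-I_1)$ and vanishes at the ends of the interval. Hence
\[
L(I_2-I_1)>\bar c-\hat c\ge L_*(I_2-I_1),
\]
which proves (i).

\subsection{Construction of a periodic orbit}

Fix an admissible pair with $\beta(\bar c-\hat c)/(u_2-u_1)<L'$. Since $I_1<I^*$, the arc $\bar h$ starts in $\mathfrak D$. It stays in $\mathfrak D$, so $I_2<1$.

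Take $c_2<\hat c$ close to $\hat c$. The solution of \eqref{down} with $c=c_2$, $h(x_2)=0$ is positive at $x_1$. By continuous dependence, we can choose $u_3\in(\hat c,u_2)$ so close to $u_2$ that the solution $h_2$ of \eqref{down} with $c=c_2$, $h_2(x_3)=0$ is also positive at $x_1$, and
\[
\frac{\bar c-c_2}{I_3-I_1}<L'.
\]
Since $\bar h(x_3)>0$, for small $\varepsilon>0$ we have $c_1:=\bar c-\varepsilon>u_1$, and the solution $h_1$ of \eqref{up} with $c=c_1$, $h_1(x_1)=0$ is positive at $x_3$. As in Lemma~\ref{arcs}, both $h_1$ and $h_2$ are positive on $(x_1,x_3)$.

We set $q=q_0+q_1+\varepsilon$, where $q_0$ and $q_1$ are defined as follows.

The density $q_0$ equals $\min\{N,\varepsilon/(\alpha_2-\alpha_1)\}$ for $\alpha_2\le I_1/2$ and vanishes elsewhere. The function $1/(\alpha_2-\alpha_1)$ is not integrable, so we can choose $N\ge0$ for which the total weight of $q_0$ is $b-\bar c$. The estimate
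\[
\int_0^{s}\!\int_0^{t}\frac{\mathrm d\xi\dd\zeta}{\xi+\zeta}\le\int_0^{s}\!\int_0^{t}\frac{\mathrm d\xi\dd\zeta}{2\sqrt{\xi\zeta}}=2\sqrt{st}\le s+t
\]
shows that $L(q_0)\le\varepsilon$.

The density $q_1$ spreads the weight $\bar c-c_2$ uniformly over the square $[I_1-\sigma,I_1]\times[I_3,I_3+\sigma]$, where $0<\sigma<\min\{I_1/2,1-I_3\}$. It contributes only to loops of length at least $I_3-I_1$. Since $L$ is subadditive in $q$,
\[
L(q)\le\frac{\bar c-c_2}{I_3-I_1}+2\varepsilon<L'
\]
if $\varepsilon$ is small. We fix such an $\varepsilon$ and show that, for small $\sigma$, the trajectory starting at $(I_1/2,S^*)$ oscillates forever. Note that $|h'|\le C$ on all arcs wherever $h\le1$, with $C$ independent of $\sigma$.

Suppose that $I\le I_1-\sigma$ at some moment. Then the relays of $q_1$ are off until $I$ reaches $I_3$, and during this time $c\ge c_1$. While $u\le u_1$, we have $\dot y\ge(c_1-u_1)(1+y)-my$. If this lasted forever, $y$ would eventually exceed a positive constant and $u$ would grow without bound. So the trajectory reaches $u_1$, with $y\ge0$, and enters an ascending arc. By comparison, $h\ge h_1$ on $[x_1,x_3]$. As $h_1(x_3)>0$, the arc continues up to $I_3+\sigma$ if $\sigma$ is small.

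At that moment all relays of $q_0$ and $q_1$ are on. They stay on until $I$ drops to $I_1$, and during this time $c\le c_2$. While $u\ge u_3$, we have $\dot y\le-(u_3-c_2)(1+y)-my$, so the trajectory returns to $u_3$ with $y\le0$. By comparison, $h\ge h_2$ on $[x_1,x_3]$ along the descending arc. As $h_2(x_1)>0$, this arc continues down to $I_1-\sigma$ if $\sigma$ is small.

These two stages repeat indefinitely, so $I(t)$ has no limit. Proposition~\ref{alt} provides a periodic solution. \hfill$\Box$

\section{Proof of Theorem \ref{t2}}

\subsection{Upper bounds on $L_*$}

For $u_1<b$ and $u_2=\Phi(u_1)$, we have $\bar c=b$ and $\hat c\ge u_1$. Hence
\begin{equation}\label{upper}
\frac{L_*}\beta\le\frac{b-u_1}{\Phi(u_1)-u_1}.
\end{equation}
Letting $u_1\to0$ and using Lemma~\ref{sep}, we obtain $L_*\le\beta b/U=b/I_{\max}$.

Under the assumptions of (iii), the endemic equilibrium is a focus. The separatrix cannot approach it with $y>0$ at all times, so $U>b$. Also $\kappa>1$, so $b(U-\Phi(u_1))<(U-b)u_1$ for small $u_1$. This inequality says that the right-hand side of \eqref{upper} is less than $b/U$, which proves (iii).

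In the rest of the proof, we fix an admissible pair and put $w=\bar c-\hat c$. We need to show that $u_2-u_1\le5\Lambda w$ in general, and that $u_2-u_1\le\Lambda w$ under the assumptions of (ii).

\subsection{Estimation of the ascending arc at $u=\hat c$}

\begin{lemma}\label{key}
At $x_0=\ln\hat c$, we have $m\phi(\bar h(x_0))\le\frac67w$.
\end{lemma}

\begin{proof}
Suppose that $P:=\phi(\bar h(x_0))>P_0:=6w/(7m)$. Then $\ell_1=x_0-x_1$ and $\ell_2=x_2-x_0$ are positive. Put $d=\delta(\bar h(x_0)-\hat h(x_0))$. Subtracting \eqref{down} from \eqref{up} and integrating, we get
\begin{equation}\label{two}
d=w\ell_1-m\int_{x_1}^{x_0}\bigl(\phi(\bar h)+\psi(\hat h)\bigr)\dd x,\qquad
-d=w\ell_2-m\int_{x_0}^{x_2}\bigl(\phi(\bar h)+\psi(\hat h)\bigr)\dd x.
\end{equation}

\emph{Case $d\ge0$.} On $[x_1,x_0]$, let $t=(x-x_1)/\ell_1$. The expression $\bar c-u-m\phi(t\bar h(x_0))$ decreases, so Lemma~\ref{comp} gives $\bar h\ge t\bar h(x_0)$. By \eqref{sqrt},
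\[
\int_{x_1}^{x_0}\phi(\bar h)\dd x\ge\tfrac23P\ell_1.
\]
On the descending arc, the function $Y=-y\in(0,1)$ satisfies
\[
\delta Y'=m+(\hat c-u)\frac{1-Y}{Y}.
\]
On $(x_1,x_0]$, this shows first that $Y'\ge m/\delta$, and then that $Y'$ decreases. With $Y_0=Y(x_0)$ and $\psi(\hat h)=Y/(1-Y)\ge Y$, we obtain
\[
\delta Y_0\ge m\ell_1,\qquad \int_{x_1}^{x_0}\psi(\hat h)\dd x\ge\tfrac12Y_0\ell_1.
\]
Since $w<\frac76mP$, the first identity in \eqref{two} gives $0\le d<\frac12m\ell_1(P-Y_0)$. Thus $P>Y_0$, and
\[
\frac d\delta=\int_0^P\frac{s\dd s}{(1-s)^2}-\int_0^{Y_0}\frac{s\dd s}{1-s}\ge Y_0(P-Y_0).
\]
Hence $\delta Y_0<\frac12m\ell_1$, a contradiction.

\emph{Case $d<0$.} On $[x_0,x_2]$, let $t=(x_2-x)/\ell_2$. The expression $\hat c-u+m\psi(t\hat h(x_0))$ decreases, so Lemma~\ref{comp} gives $\hat h\ge t\hat h(x_0)\ge t\bar h(x_0)$. By \eqref{sqrt}, $\psi(\hat h)\ge\sqrt t\,P$. Lemma~\ref{chord} and the convexity of $u=e^x$ give
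\[
\phi(\bar h)\ge P_0\,\frac{u_2-u}{u_2-\hat c}\ge tP_0.
\]
The second identity in \eqref{two} now yields $-d\le\ell_2\bigl(w-\frac23mP-\frac12mP_0\bigr)<0$, again a contradiction.
\end{proof}

\subsection{Proof of part (i) and of the case $E\ge12$}

We rescale the ascending arc by $\bar c$ and the separatrix by $b$. Put
\[
p=\frac u{\bar c},\qquad K=\frac{\delta\bar h}{\bar c},\qquad \theta=\frac w{\bar c}\in(0,1),\qquad p_0=\frac{\hat c}{\bar c}=1-\theta,
\]
so that $p_1\le p_0<1\le p_2$. Regard $K_U=\delta h_U/b$ as a function of $p=u/b$. The prime now denotes $\mathrm d/\mathrm d\ln p$. With $Z_c(K)=\frac mc\phi(cK/\delta)$, we have
\[
K'=1-p-Z_{\bar c}(K),\qquad K_U'=1-p-Z_b(K_U).
\]
Since $\phi$ is concave and $\bar c\le b$, we have $Z_{\bar c}\ge Z_b$. By comparison and \eqref{sepb},
\begin{equation}\label{KU}
K\le K_U,\qquad p_2\le\Lambda,\qquad E-p\le K_U\le\Lambda-p.
\end{equation}
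Lemma~\ref{key} says that $Z_{\bar c}(K_0)\le\frac67\theta$, where $K_0=K(p_0)$. As $Z_b(E)=1$, it follows from \eqref{sqrt} that
\begin{equation}\label{K0}
K_0\le\tfrac{36}{49}\theta^2E.
\end{equation}
We have to bound $(u_2-u_1)/w=(p_2-p_1)/\theta$. Denote
\[
G(\theta)=\int_{p_0}^1\frac{1-p}{p}\dd p=-\ln(1-\theta)-\theta.
\]

\emph{Case $\theta\le1/4$.} We have $K'(p_0)>0$, and all interior critical points of $K$ are strict maxima. So $K$ increases on $[p_1,p_0]$, and there $Z_{\bar c}(K)\le\theta$ and $K'\ge p_0-p$. Hence $K_0\ge(p_0-p_1)^2/2$, and
\[
p_0-p_1\le\tfrac67\theta\sqrt{2E}.
\]
Next, let $a=p_2-1$. Integrating $K'\le1-p$ from $p_0$ to $p_2$ and using $G(\theta)\le\frac23\theta^2$, we obtain
\[
a-\ln(1+a)\le K_0+G(\theta)\le\theta^2A,\qquad A=\tfrac{36}{49}E+\tfrac23.
\]
Since $\ln(1+s+s^2/2)\le s$ for $s\ge0$, this implies $a\le\theta^2A+\theta\sqrt{2A}$. Therefore
\[
\frac{p_2-p_1}{\theta}\le\Theta(E):=1+\frac A4+\sqrt{2A}+\frac67\sqrt{2E}.
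\]
The function $\Theta(E)$ increases, the function $\Theta(E)/E$ decreases, and $\Theta(1)<4.3$, $\Theta(12)<11.93$. By \eqref{sepb}, $\Theta(E)\le5\Lambda$ always, and $\Theta(E)\le\Lambda$ for $E\ge12$.

\emph{Case $\theta\ge1/4$.} By \eqref{KU}, $(p_2-p_1)/\theta\le4\Lambda$. This completes the proof of (i).

Now let $E\ge12$, and suppose that $p_2>\theta\Lambda$. On $[p_0,\theta\Lambda]$, consider the ratio $r=K/K_U\in[0,1]$. By concavity, $Z_{\bar c}(K)\ge Z_b(rK_U)\ge rZ_b(K_U)$. Hence $K_Ur'\le(1-r)(1-p)$, and
\begin{equation}\label{gron}
1\ge1-r(\theta\Lambda)\ge\bigl(1-r(p_0)\bigr)\exp\int_{p_0}^{\theta\Lambda}\frac{p-1}{pK_U}\dd p.
\end{equation}
By \eqref{KU} and \eqref{K0}, we have $K_U\ge E-1\ge11$ for $p\le1$ and $r(p_0)\le\frac{36}{49}\cdot\frac{12}{11}\theta^2\le0.81\theta^2$. Further, since $\Lambda\ge12$,
\[
\int_1^{\theta\Lambda}\frac{p-1}{pK_U}\dd p\ge\int_{1/\Lambda}^\theta\frac{1-1/(\Lambda t)}{1-t}\dd t\ge\int_{1/12}^\theta\frac{1-1/(12t)}{1-t}\dd t.
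\]
Thus \eqref{gron} implies that
\[
\Xi(\theta):=\int_{1/12}^\theta\frac{1-1/(12t)}{1-t}\dd t+\ln(1-0.81\theta^2)-\frac{G(\theta)}{11}\le0.
\]
However,
\[
\Xi(\tfrac14)=\tfrac{11}{12}\ln\tfrac{11}9-\tfrac1{12}\ln3+\ln0.949375-\tfrac1{11}\bigl(\ln\tfrac43-\tfrac14\bigr)>0.03,
\]
and for $1/4\le\theta<1$,
\[
(1-\theta)\frac{\mathrm d\Xi}{\mathrm d\theta}=1-\left(\frac1{12\theta}+\frac\theta{11}\right)-\frac{1.62\,\theta(1-\theta)}{1-0.81\theta^2}\ge1-0.36-0.6>0.
\]
Here the expression in parentheses is convex and was estimated at the endpoints, and the last bound is equivalent to $1.134\theta^2-1.62\theta+0.6\ge0$, which holds because the discriminant is negative. This contradiction shows that $p_2\le\theta\Lambda$, and proves (ii) for $E\ge12$.

\subsection{The case $4\delta b\le m^2$}

For constants $c$ and $j$, the function $\eta=c-u-jy$ satisfies, along \eqref{uy},
\begin{equation}\label{eta}
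\dot\eta+j\eta=Q(u)\,y,\qquad Q(u)=j(m-c+u-j)-\delta u.
\end{equation}
Suppose that $Q\ge0$ between $c$ and the starting point of an arc. Then $\eta$ keeps the sign of $y$ as long as $u$ has not passed $c$. Since $\eta=-jy$ at $u=c$, for $j>0$ the arc cannot cross the line $u=c$.

\emph{Case $\delta b<n^2$.} Take $c=b$ and $j=\sqrt{\delta b}$. Then $Q(0)=j(n-j)>0$ and $Q(b)=j(m-2j)\ge0$, so $Q\ge0$ on $[0,b]$. Hence $\Phi\equiv b$, and $\Lambda=1$ by Lemma~\ref{sep}. For our admissible pair, \eqref{KU} gives $u_2=\bar c\le b$. For $c=\hat c$ and $j=m/2$, we have $Q\ge m^2/4-\delta b\ge0$ on $[\hat c,u_2]$. So the descending arc does not cross $u=\hat c$, that is, $\hat c=u_1$. Thus $u_2-u_1=w=\Lambda w$.

\emph{Case $\delta b\ge n^2$.} Here $n\le m/2$, so $b\ge m/2$ and $\delta\le m^2/(4b)\le m/2$. For $c=\hat c$ and $j=m/2$,
\[
Q(u)=\frac{m^2}4-\delta\hat c+(u-\hat c)\Bigl(\frac m2-\delta\Bigr)\ge0\qquad(u\ge\hat c).
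\]
Again $\hat c=u_1$, and it remains to show that $p_2-1\le(\Lambda-1)(1-p_1)$. Since $Z_{\bar c}\ge Z_b$, comparison gives $bp_2\le\Phi(bp_1)$. So it suffices to prove that the overshoot $a(\xi)=\Phi(b-\xi)-b$ satisfies
\begin{equation}\label{over}
a(\xi)\le(\Lambda-1)\,\xi,\qquad 0<\xi<b.
\end{equation}

We use an auxiliary function of Dulac--Cherkas type (Cherkas 1997). For $c=b$, system \eqref{uy} reads $\dot u=\delta uy$, $\dot y=b-u-(n+u)y$, and its divergence is $\chi=\delta y-n-u$. Let
\[
V=(b-u)^2-(n+u)(b-u)\,y+\frac\delta2(u+b)\,y^2+\frac\delta6(u-n)\,y^3.
\]
A term $f(u)y^k$ contributes
\[
kf(b-u)\,y^{k-1}-(k-1)(n+u)f\,y^k+\delta(uf_u-f)\,y^{k+1}
\]
to $\dot V-\chi V$. In the sum, the coefficients of $y^0$, $y^1$ and $y^2$ cancel, and we obtain
\[
\dot V-\chi V=-\frac\delta6\,y^3\bigl(3\delta b+2u^2-2n^2-\delta ny\bigr).
\]
An ascending arc starting on the line $y=0$ lies below the separatrix, so $0\le y\le b/n$ on it. As $\delta b\ge n^2$, it follows that $\dot V\le\chi V$.

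The function $a$ is nondecreasing, so the set where $a>0$ is empty or an interval with right end $b$. On this set, the arc is traversed in a finite time $\tau$ and is transversal to the line $y=0$ at both ends, where $|\dot y|$ equals $\xi$ and $a$, respectively. Liouville's formula and the inequality for $V$ give
\[
a\,\frac{\mathrm da}{\mathrm d\xi}=\xi\exp\int_0^\tau\chi\dd t,\qquad a^2\le\xi^2\exp\int_0^\tau\chi\dd t.
\]
Hence $\mathrm da/\mathrm d\xi\ge a/\xi$, and $a/\xi$ is nondecreasing. By Lemma~\ref{sep}, its limit as $\xi\to b$ is $\Lambda-1$. This proves \eqref{over} and the theorem. \hfill$\Box$

\section{Conclusions}

For every choice of parameters with $R_0>1$, we found the largest relative width of hysteresis loops that guarantees the convergence of all trajectories to endemic equilibria. The shape of the loops, the Lipschitz constant of the Preisach operator and its total weight do not enter the condition. The threshold is approached by an almost homogeneous two-threshold response, possibly on top of a raised baseline rate.

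The threshold has the closed form $b/I_{\max}$ if $E\ge12$ or if the endemic equilibrium without response is a node. In the remaining case, a focus with $E<12$, it is given by the variational formula \eqref{Lstar} and is within a factor of five of $b/I_{\max}$. In that case the closed form can fail when $R_0<2$. We do not know whether it holds for all parameters with $R_0\ge2$.

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=2pt}
\item Cherkas LA (1997) Dulac function for polynomial autonomous systems on a plane. Differential Equations 33:692--701.
\item Chladn\'a Z, Kopfov\'a J, Rachinskii D, Rouf SC (2020) Global dynamics of SIR model with switched transmission rate. J Math Biol 80:1209--1233.
\item Guan R, Kopfov\'a J, Rachinskii D (2022) Global stability of SIR model with heterogeneous transmission rate modeled by the Preisach operator. arXiv:2201.05722.
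\item Holcman D, Margaliot M (2003) Stability analysis of second-order switched homogeneous systems. SIAM J Control Optim 41:1609--1625.
\item Kopfov\'a J, N\'ab\v elkov\'a P, Rachinskii D, Rouf SC (2021) Dynamics of SIR model with vaccination and heterogeneous behavioral response of individuals modeled by the Preisach operator. J Math Biol 83:11. Section and theorem numbers refer to arXiv:2007.04425.
\item Korobeinikov A, Wake GC (2002) Lyapunov functions and global stability for SIR, SIRS, and SIS epidemiological models. Appl Math Lett 15:955--960.
\item Krasnosel'skii MA, Pokrovskii AV (1989) Systems with Hysteresis. Springer, Berlin.
\item Pimenov A, Kelly TC, Korobeinikov A, O'Callaghan MJA, Pokrovskii AV, Rachinskii D (2012) Memory effects in population dynamics: spread of infectious disease as a case study. Math Model Nat Phenom 7(3):204--226.
\item Rachinskii D, Rouf S (2021) Dynamics of SIR model with heterogeneous response to intervention policy. arXiv:2103.07989.
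\end{list}

\end{document}
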